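\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RRR}{\mathrm{R}}
\newcommand{\WWW}{\mathrm{W}}
\newcommand{\EEE}{\mathrm{E}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\PPP}{\mathrm{P}}

\begin{document}

\title{Compact Ricci Solitons -- Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a compact contracting Ricci soliton of dimension
$n\geq3$ with vanishing Weyl tensor is a quotient of the round sphere. It needs
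no potential function and no discussion of equality cases.\\
We also obtain Perelman's theorem that compact solitons are gradient from one
linear elliptic equation, with no entropy functional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{dfnz}
A complete connected Riemannian manifold $(M,g)$ of dimension $n$ is called a
\emph{Ricci soliton} when
\begin{equation}\label{soliton}
\RRR_{ij}+\tfrac12(\nabla_iX_j+\nabla_jX_i)=\lambda g_{ij}
\end{equation}
for a smooth vector field $X$ and a real constant $\lambda$. It is
\emph{contracting} if $\lambda>0$, \emph{steady} if $\lambda=0$ and
\emph{expanding} if $\lambda<0$.

It is a \emph{gradient} soliton if the equation also holds with some $\nabla f$
in place of $X$, and it is \emph{trivial} if $g$ is an Einstein metric.
\end{dfnz}

The main theorem of Eminenti, La Nave and
Mantegazza~\cite[Propositions~3.7 and~3.8]{elm} says that a compact contracting
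soliton with $n\geq3$ and zero Weyl tensor is a quotient of the round
$\mathbb{S}^n$. For $n=3$ the hypothesis on the Weyl tensor is empty and the
result goes back to Ivey~\cite{ivey}. The same paper contains a complete proof
of Perelman's theorem~\cite{perelman} that compact solitons are gradient, and
asks for a direct one. In this note we prove both results, independently of
each other (Theorems~\ref{main} and~\ref{gradient}).

\smallskip

Several proofs of the classification are known, most of them also covering
noncompact solitons~\cite{cwz,catino,cmmr,nw,pw,zhang}. The closest to ours are
those of Ni and Wallach~\cite{nw}, Catino~\cite{catino}, and Catino, Mastrolia,
Monticelli and Rigoli~\cite{cmmr}. We use the same differential inequality,
which descends from Hamilton's work~\cite{hamilton}, and we derive it in full
below. What is new is the conclusion. Those proofs, like the one
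in~\cite{elm}, go on to study the borderline case in which the Ricci tensor has
the eigenvalues of a round cylinder. We replace all of that by the one--line
identity~\eqref{key}.

\smallskip

For Perelman's theorem, the usual proof~\cite{derdzinski,elm} finds the
potential by minimizing the entropy. This requires a logarithmic Sobolev
inequality and Rothaus's positivity theorem for the minimizer~\cite{rothaus}.
We take the potential from a linear equation instead. The equation is borrowed
from Gauduchon's gauge~\cite{gauduchon}, which Tod~\cite{tod}, Dunajski and
Lucietti~\cite{dl}, and Colling and Dunajski~\cite{cd} used to produce Killing
fields on Einstein--Weyl and $m$--quasi--Einstein manifolds. Solitons are
formally the case $m=\infty$, for which we have not found the argument in the
literature.

\section{General Computations}

We compute in orthonormal frames and sum over repeated indices. We write $\RRR$
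for the scalar curvature, $\EEE=\Ric-\RRR g/n$ for the tracefree Ricci tensor,
and $\Delta_Z=\Delta-\nabla_Z$ for any smooth vector field $Z$. Compact
manifolds have no boundary, and integrals are taken with the Riemannian
measure.

The following textbook facts will be used (see~\cite[Chapter~1]{besse}
and~\cite[Section~3.2]{gt}).
\begin{itemize}
\item The Ricci and contracted Bianchi identities,
$$
\nabla_i\nabla_j\omega_k-\nabla_j\nabla_i\omega_k=\RRR_{ijkl}\omega_l\,,
\qquad 2\nabla_j\RRR_{ij}=\nabla_i\RRR\,,
$$
where $\RRR_{ij}=\RRR_{ikjk}$.
\item For $n\geq3$, the splitting
\begin{equation}\label{weyl}
\RRR_{ikjl}=\WWW_{ikjl}+A_{ij}g_{kl}+A_{kl}g_{ij}-A_{il}g_{kj}-A_{kj}g_{il}\,,
\qquad A=\frac{\EEE}{n-2}+\frac{\RRR g}{2n(n-1)}\,,
\end{equation}
in which the Weyl tensor $\WWW$ vanishes when $n=3$.
\item If the metric varies with velocity $v$, then
$$
\dot\Gamma^k_{ij}=\tfrac12(\nabla_iv_{jk}+\nabla_jv_{ik}-\nabla_kv_{ij})\,,
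\qquad
\dot\RRR_{ij}=\nabla_k\dot\Gamma^k_{ij}-\nabla_i\dot\Gamma^k_{kj}\,.
$$
\item The strong maximum principle: on a connected manifold, a smooth function
$w\geq0$ with $\Delta_Zw\leq cw$, for some smooth function $c$, is either
positive or identically zero. In particular, on a compact connected manifold
every smooth function with $\Delta_Zw\geq0$ is constant.
\end{itemize}

The formulas of this section are known, see~\cite[Section~2]{cmmr}. None of
them requires $X$ to be a gradient.

\begin{prop}
Every Ricci soliton satisfies
\begin{gather}
\RRR+\dive X=n\lambda\,,\label{trace}\\
\Delta_X\RRR=2\lambda\RRR-2\RRR^2/n-2|\EEE|^2\,,\label{scal}\\
\langle\Delta_X\EEE,\EEE\rangle
=(2\lambda-2\RRR/n)|\EEE|^2-2\RRR_{ikjl}\EEE_{ij}\EEE_{kl}\,.\label{tracefree}
\end{gather}
Where $\RRR>0$, setting $\QQQ=\EEE/\RRR$ and $Y=X-2\nabla\log\RRR$, we also have
\begin{equation}\label{quotient}
\tfrac12\Delta_Y|\QQQ|^2=|\nabla\QQQ|^2+\frac{2\PPP}{\RRR^3}\,,
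\qquad\text{where}\quad
\PPP=|\EEE|^4-\RRR\,\RRR_{ikjl}\EEE_{ij}\EEE_{kl}\,.
\end{equation}
\end{prop}

\begin{proof}
Equation~\eqref{trace} is the trace of~\eqref{soliton}.

\smallskip

\noindent Equations~\eqref{scal} and~\eqref{tracefree}: pull $g$ back by the
local flow of $X$. The metric moves with velocity
$\mathcal{L}_Xg=2\lambda g-2\Ric$ and its Ricci tensor with velocity
$\mathcal{L}_X\Ric$. Thus
$\dot\Gamma^k_{ij}=\nabla_k\RRR_{ij}-\nabla_i\RRR_{jk}-\nabla_j\RRR_{ik}$, and
\begin{align*}
(\mathcal{L}_X\Ric)_{ij}
&=\Delta\RRR_{ij}-\nabla_k\nabla_i\RRR_{jk}-\nabla_k\nabla_j\RRR_{ik}
+\nabla_i\nabla_j\RRR\\
&=\Delta\RRR_{ij}+2\RRR_{ikjl}\RRR_{kl}-2\RRR_{ik}\RRR_{jk}\,,
\end{align*}
because the Ricci and Bianchi identities give
$\nabla_k\nabla_i\RRR_{jk}=\frac12\nabla_i\nabla_j\RRR
-\RRR_{ikjl}\RRR_{kl}+\RRR_{ik}\RRR_{jk}$.
On the other hand, $\nabla_iX_k=\lambda g_{ik}-\RRR_{ik}+F_{ik}$ with $F$
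skew--symmetric, so
\begin{align*}
(\mathcal{L}_X\Ric)_{ij}
&=\nabla_X\RRR_{ij}+\RRR_{kj}\nabla_iX_k+\RRR_{ik}\nabla_jX_k\\
&=\nabla_X\RRR_{ij}+2\lambda\RRR_{ij}-2\RRR_{ik}\RRR_{jk}+[F,\Ric]_{ij}\,.
\end{align*}
Comparing the two expressions,
$$
\Delta_X\RRR_{ij}=2\lambda\RRR_{ij}-2\RRR_{ikjl}\RRR_{kl}+[F,\Ric]_{ij}\,.
$$
The commutator is orthogonal to both $g$ and $\Ric$. Contracting with $g$
gives~\eqref{scal}, and contracting with $\EEE$ gives~\eqref{tracefree}.

\smallskip

\noindent Equation~\eqref{quotient}: the product rule for $\EEE=\RRR\QQQ$ reads
$\RRR\Delta_Y\QQQ=\Delta_X\EEE-\QQQ\Delta_X\RRR$. We contract it with $\EEE$
and insert~\eqref{scal} and~\eqref{tracefree}. The two terms
$(2\lambda-2\RRR/n)|\EEE|^2$ cancel, leaving
$\RRR^2\langle\Delta_Y\QQQ,\QQQ\rangle=2\PPP/\RRR$. Finally,
$\frac12\Delta_Y|\QQQ|^2=|\nabla\QQQ|^2+\langle\Delta_Y\QQQ,\QQQ\rangle$.
\end{proof}

\subsection{The Case $\WWW=0$}

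\begin{prop}\label{sign}
If $n\geq3$, $\WWW=0$ and $\RRR\geq0$, then $\PPP\geq0$.
\end{prop}

\begin{proof}
Since $\EEE$ is tracefree, formula~\eqref{weyl} gives
$\RRR_{ikjl}\EEE_{ij}\EEE_{kl}=-2\tr(A\EEE^2)$, that is,
$$
\PPP=|\EEE|^4+\frac{2\RRR\tr\EEE^3}{n-2}+\frac{\RRR^2|\EEE|^2}{n(n-1)}\,.
$$
Define $a\geq0$ by $|\EEE|^2=n(n-1)a^2$. The eigenvalues $e_i$ of $\EEE$ sum to
zero, so $e_i^2\leq(n-1)(|\EEE|^2-e_i^2)$ by the Cauchy--Schwarz inequality,
which means $|e_i|\leq(n-1)a$. Hence
$$
0\leq\sum_i\bigl(e_i+(n-1)a\bigr)(e_i-a)^2=\tr\EEE^3+(n-2)a|\EEE|^2\,.
$$
This is Okumura's inequality~\cite{okumura}, and it yields
\[
\PPP\geq|\EEE|^2\Bigl(n(n-1)a^2-2a\RRR+\frac{\RRR^2}{n(n-1)}\Bigr)
=\frac{|\EEE|^2\bigl(n(n-1)a-\RRR\bigr)^2}{n(n-1)}\geq0\,.\qedhere
\]
\end{proof}

\section{Compact Ricci Solitons}

We begin with the gradient property, in any dimension and for any sign of
$\lambda$. The classification that follows does not use it.

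\begin{teo}[Perelman]\label{gradient}
On a compact Ricci soliton, $X$ is the sum of a gradient and a Killing field.
In particular, the soliton is a gradient soliton.
\end{teo}

\begin{proof}
By Lemma~\ref{density} in the appendix, the linear equation
$$
\dive(\nabla u+uX)=0
$$
has a smooth positive solution. Put $f=-\log u$ and $K=X-\nabla f$. The
equation then says that $\dive(e^{-f}K)=0$.

Let $h=\Ric+\nabla^2f-\lambda g$. By~\eqref{soliton}, the symmetric part of
$\nabla K$ is $-h$. By the Ricci and Bianchi identities,
\begin{align*}
e^{f}\nabla_j(e^{-f}h_{ij})
&=\tfrac12\nabla_i\RRR+\nabla_i\Delta f+\RRR_{ij}\nabla_jf
-(\RRR_{ij}+\nabla_i\nabla_jf-\lambda g_{ij})\nabla_jf\\
&=\tfrac12\nabla_i\Phi\,,
\end{align*}
where $\Phi=\RRR+2\Delta f-|\nabla f|^2+2\lambda f$. Two integrations by parts
now give
$$
\int_M|h|^2e^{-f}=-\int_Me^{-f}h_{ij}\nabla_jK_i
=\frac12\int_M\langle\nabla\Phi,e^{-f}K\rangle
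=-\frac12\int_M\Phi\dive(e^{-f}K)=0\,.
$$
Therefore $h=0$, so $\Ric+\nabla^2f=\lambda g$ and $K$ is a Killing field.
\end{proof}

\begin{rem}
The formula for $\nabla_j(e^{-f}h_{ij})$ is the one used
in~\cite[Theorem~3.1]{elm}. There the integral is made to vanish by solving the
nonlinear equation $\Phi=\text{constant}$, which takes two appendices. We make
the other factor, $\dive(e^{-f}K)$, vanish instead.

This answers~\cite[Problem~3.2]{elm}, provided that exactness of the form dual
to $X$ is understood modulo Killing fields. It has to be, since any Killing
field can serve as $X$ on the round sphere.
\end{rem}

\begin{rem}
A direct proof was also proposed in~\cite{stepanov}. It rests on the claim
that, on any compact manifold, every solution of $\Delta X+\Ric(X)=0$ is a
Killing field plus a gradient. That claim is too general: by Theorem~4.2 of the
same paper it would make the holomorphic vector fields of every compact
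K\"ahler manifold a reductive Lie algebra, which fails for the blow--up of
$\mathbb{CP}^2$ at a point.
\end{rem}

Next we recall the standard argument for the sign of the scalar curvature.
By~\eqref{trace}, the average of $\RRR$ is $n\lambda$. Evaluating~\eqref{scal}
at a minimum point of $\RRR$, we get
$$
\RRR_{\min}(n\lambda-\RRR_{\min})\geq0\,.
$$
If $\lambda\leq0$, this excludes $\RRR_{\min}<n\lambda$. Then
$\RRR\equiv n\lambda$, and $\EEE=0$ by~\eqref{scal}.\\
If $\lambda>0$, it gives $\RRR\geq0$. As $\Delta_X\RRR\leq2\lambda\RRR$ and
$\RRR$ has positive average, the strong maximum principle shows that $\RRR>0$.

\begin{prop}\label{positive}
A compact Ricci soliton is trivial if $\lambda\leq0$, and has positive scalar
curvature if $\lambda>0$.
\end{prop}

We come to the main theorem. Let the soliton be compact and contracting, with
$n\geq3$ and $\WWW=0$. By Proposition~\ref{positive}, the tensor
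$\QQQ=\EEE/\RRR$ is smooth on all of $M$. By equation~\eqref{quotient} and
Proposition~\ref{sign},
$$
\tfrac12\Delta_Y|\QQQ|^2\geq|\nabla\QQQ|^2\,.
$$
The strong maximum principle makes $|\QQQ|^2$ constant, and then the same
inequality gives $\nabla\QQQ=0$. As $\QQQ$ is parallel, symmetric and
tracefree, the soliton equation yields
\begin{equation}\label{key}
\nabla_i(\QQQ_{ij}X_j)=\QQQ_{ij}(\lambda g_{ij}-\RRR_{ij})
=-\frac{|\EEE|^2}{\RRR}\,.
\end{equation}
The left side has zero integral, so $\EEE=0$. The Bianchi identity then shows
that $\RRR$ is constant, and by~\eqref{weyl} all sectional curvatures equal
$\RRR/(n(n-1))>0$. We have proved the following.

\begin{teo}[Ivey; Eminenti--La Nave--Mantegazza]\label{main}
Let $(M,g)$ be a compact contracting Ricci soliton, not assumed to be gradient.
If $n=3$, or if $n>3$ and $\WWW=0$, then $g$ has constant positive sectional
curvature. Hence $(M,g)$ is a quotient of a round $\mathbb{S}^n$.
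\end{teo}

\begin{rem}
Integrating a divergence--free tensor against $\nabla X$ is a classical device,
see for instance~\cite{be}. Applied to $\QQQ$, it lets us ignore the equality
case of Proposition~\ref{sign}.

In comparison, Ni and Wallach~\cite{nw} determine that equality case and then
show that the metric is locally symmetric. The proof in~\cite{cmmr} calls on the
nonnegativity of the curvature in dimension three and on an earlier
classification of conformally flat solitons. The arguments in~\cite{elm,pw}
work with the least Ricci eigenvalue, which need not be smooth, and treat its
vanishing separately. The integral proof of Cao, Wang and Zhang~\cite{cwz}
needs a potential and a vanishing Cotton tensor, so it does not give the case
$n=3$.
\end{rem}

\begin{rem}
In general, the Weyl tensor adds the term
$-\RRR\,\WWW_{ikjl}\RRR_{ij}\RRR_{kl}$ to $\PPP$. The same proof therefore shows
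that a compact contracting soliton with $n\geq3$ and
$\WWW_{ikjl}\RRR_{ij}\RRR_{kl}\leq0$ is trivial. Compare the pinching condition
of~\cite{catino}.
\end{rem}

\appendix

\section{Solving the Linear Equation}

The next lemma is classical~\cite{gauduchon,tod} and does not involve the
soliton equation. It is needed only for Theorem~\ref{gradient}.

\begin{lemma}\label{density}
For any smooth vector field $X$ on a compact connected Riemannian manifold,
there is a smooth function $u>0$ with $\dive(\nabla u+uX)=0$.
\end{lemma}

\begin{proof}
The operator $u\mapsto\dive(\nabla u+uX)$ is the formal adjoint of $\Delta_X$.
The latter has index zero, being a lower order perturbation of $\Delta$, and its
kernel consists of the constants by the strong maximum principle. By the
Fredholm alternative, the kernel of the adjoint is spanned by one smooth
function $u\not\equiv0$, and $\Delta_Xw=\varphi$ has a smooth solution for every
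smooth $\varphi$ with $\int_Mu\varphi=0$.

Suppose that $u$ changes sign. Then $\varphi\mapsto\int_Mu\varphi$ takes both
signs on the convex set of smooth positive functions, so it vanishes at some
$\varphi>0$. The corresponding $w$ has $\Delta_Xw>0$ everywhere, which cannot
hold at its maximum.

We may thus assume $u\geq0$. Since $\Delta_{-X}u=-(\dive X)u$, the strong
maximum principle gives $u>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{be} J.-P. Bourguignon and J.-P. Ezin, \emph{Scalar curvature functions
in a conformal class of metrics and conformal transformations}, Trans. Amer.
Math. Soc. \textbf{301} (1987), 723--736.

\bibitem{cwz} X.~Cao, B.~Wang and Z.~Zhang, \emph{On locally conformally flat
gradient shrinking Ricci solitons}, Commun. Contemp. Math. \textbf{13} (2011),
269--282.

\bibitem{catino} G.~Catino, \emph{Complete gradient shrinking Ricci solitons
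with pinched curvature}, Math. Ann. \textbf{355} (2013), 629--635.

\bibitem{cmmr} G.~Catino, P.~Mastrolia, D.~D. Monticelli and M.~Rigoli,
\emph{Analytic and geometric properties of generic Ricci solitons},
arXiv:1403.6298.

\bibitem{cd} A.~Colling and M.~Dunajski, \emph{Quasi-Einstein structures and
Hitchin's equations}, arXiv:2504.18475.

\bibitem{derdzinski} A.~Derdzinski, \emph{Ricci solitons}, arXiv:1712.06055.

\bibitem{dl} M.~Dunajski and J.~Lucietti, \emph{Intrinsic rigidity of extremal
horizons}, arXiv:2306.17512.

\bibitem{elm} M.~Eminenti, G.~La Nave and C.~Mantegazza, \emph{Ricci solitons:
the equation point of view}, Manuscripta Math. \textbf{127} (2008), 345--367.
Numbering as in arXiv:math/0607546.

\bibitem{gauduchon} P.~Gauduchon, \emph{La $1$-forme de torsion d'une
vari\'et\'e hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
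equations of second order}, 2nd ed., Springer, 1983.

\bibitem{hamilton} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{ivey} T.~Ivey, \emph{Ricci solitons on compact three-manifolds},
Differential Geom. Appl. \textbf{3} (1993), 301--307.

\bibitem{nw} L.~Ni and N.~Wallach, \emph{On a classification of gradient
shrinking solitons}, Math. Res. Lett. \textbf{15} (2008), 941--955.

\bibitem{okumura} M.~Okumura, \emph{Hypersurfaces and a pinching problem on the
second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

\bibitem{perelman} G.~Perelman, \emph{The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem{pw} P.~Petersen and W.~Wylie, \emph{On the classification of gradient
Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem{rothaus} O.~S. Rothaus, \emph{Logarithmic Sobolev inequalities and the
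spectrum of Schr\"odinger operators}, J. Funct. Anal. \textbf{42} (1981),
110--120.

\bibitem{stepanov} S.~E. Stepanov, \emph{From infinitesimal harmonic
transformations to Ricci solitons}, arXiv:1101.1665.

\bibitem{tod} K.~P. Tod, \emph{Compact $3$-dimensional Einstein--Weyl
structures}, J. London Math. Soc. (2) \textbf{45} (1992), 341--351.

\bibitem{zhang} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing
Weyl tensor}, Pacific J. Math. \textbf{242} (2009), 189--200.

\end{thebibliography}

\end{document}
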